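\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{caps}{\medskipamount}{\medskipamount}{\itshape}{}{\scshape}{.}{1em}{}
\theoremstyle{caps}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\newcommand{\Xreg}{X_{G\text{-}\mathrm{reg}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}

\title{Coordinates on orbits and invariants of finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Suppose that a finite group scheme $G$ acts on an algebraic variety $X$ over
an algebraically closed field $k$, and that $X$ is a union of $G$-invariant
affine open subsets. There is then a quotient morphism $\pi:X\to X/G$, which
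is flat when the action is free \cite{DG}, \cite{Mum}. In positive
characteristic, however, even a faithful action may have a nontrivial
stabilizer at every point. Skryabin \cite[Theorem~2.1]{Sk02} showed what
remains true. The points $x$ at which the index $(G:G_x)$ takes its largest
value $q$ form an open set. On this set $\pi$ is finite flat of degree $q$,
its fibres are the orbits, invariant closed subschemes descend, and the
quotient commutes with every base change. Moreover, $[k(X):k(X)^G]=q$. We give
a short proof of this theorem, which is restated in full as
Theorem~\ref{main}.

The idea is as follows. Near a point of maximal index we choose functions
$a_1,\dots,a_q$ which restrict to a basis of the functions on every orbit.
Inverting one matrix produces operators $D_1,\dots,D_q$ which satisfy
$D_ia_j=\delta_{ij}$ and preserve all invariant ideals. On a single orbit a
function $f$ is a combination of the $a_j$ with scalar coefficients, and $D_i$
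reads off the $i$-th scalar. So $D_if$ is constant on every orbit, and $f$
agrees with $\sum(D_if)a_i$ on every orbit. As $X$ is reduced, $D_if$ is
invariant and $f=\sum(D_if)a_i$. This is flatness. Applying the $D_i$ to an
invariant ideal shows that the ideal descends, and applying $D_1$ to an
invariant tensor gives base change.

The proof in \cite{Sk02} adapts the classical treatment of free actions. With
$A=k[X]$, it first shows that the image of $A\otimes A$ in $A\otimes k[G]$ is
locally a free direct summand. It then constructs invariants by a
coassociativity computation in $A\otimes k[G]\otimes k[G]$, and obtains base
change by splitting an exact sequence of $A^G$-modules. All three steps are
replaced here by the argument just described. The extension to finite Hopf
algebras \cite[Theorem~4.3]{Sk04} is developed in a theory built on freeness
over coideal subalgebras and on invariant characteristic polynomials. Brion
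\cite[\S2]{Br} derives a form of the degree formula from a version of
Rosenlicht's theorem. We need none of these tools, nor faithfully flat descent,
nor the quotient theorem for free actions or for finite flat equivalence
relations. The only result about quotients that we quote is the construction of
$X/G$, which the statement presupposes.

Several ingredients are borrowed. The choice of the $a_j$ is that of
\cite{Sk02}. Operators dual to a basis are the device of Hochschild's proof of
the Jacobson--Bourbaki theorem for fields (see \cite{Hoch} and
\cite[\S8.2]{Jac}). Related operators appear for Hopf Galois extensions in
\cite{KT}, and dual derivations are used in \cite[\S5]{Sk02} to reduce actions
of Lie algebras to the theorem proved here. Invariance is tested point by
point, for the coefficients of characteristic polynomials, in
\cite[Theorem~2.5]{Sk04}. The contribution of this note is to evaluate the dual
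operators on the orbits and to deduce the whole theorem from them.

\section{Preliminaries.}

Throughout, $X$ is a reduced irreducible scheme of finite type over $k$, the
group scheme $G$ acts by $\mu:X\times G\to X$, and $X$ has a covering by
$G$-invariant affine open subsets. Points are understood to be $k$-rational.
The construction of the quotient (\cite[Ch.~III, \S2, 6.1]{DG} or
\cite[\S12]{Mum}) gives a $G$-invariant surjective morphism $\pi:X\to X/G$ with
the following properties:
\begin{itemize}
\item[(Q1)] if $V\subset X/G$ is open and affine, then $\pi^{-1}(V)$ is affine
and $k[V]=k[\pi^{-1}(V)]^G$;
\item[(Q2)] if $U\subset X$ is open and stable under $G(k)$, then $\pi(U)$ is
open and $U=\pi^{-1}(\pi(U))$.
\end{itemize}

Write $R=k[G]$. For $x\in X$ let $\mu_x:G\to X$ be the morphism $g\mapsto xg$.
Its scheme-theoretic fibre over $x$ is the stabilizer $G_x$. Let
$\lambda:R\to k[G_x]\otimes R$ be the comorphism of the multiplication
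$G_x\times G\to G$. By definition
\[
k[G_x\backslash G]=\{b\in R\mid\lambda(b)=1\otimes b\},\qquad
(G:G_x)=\dim k[G_x\backslash G].
\]

In the rest of this section $X=\Spec A$. The dual algebra $H=R^*$ acts on $A$
by $hf=(\id\otimes h)\mu^*(f)$, and these operators are $A^G$-linear. Put
$\eps(h)=h(1)$. A function $f$ lies in $A^G$ if and only if $hf=\eps(h)f$ for
all $h\in H$, and an ideal is $G$-invariant if and only if it is stable under
$H$. We fix a basis $h_1,\dots,h_n$ of $H$.

The \emph{ideal of the orbit} of $x$ is
\[
I_x=\ker(\mu_x^*:A\to R).
\]
It is $G$-invariant, because $\mu_x$ is equivariant for right translations, and
it lies in the maximal ideal $\m_x$ of $x$. For $g\in G(k)$ we have
$I_{xg}=I_x$, because $\mu_{xg}$ and $\mu_x$ differ by a left translation of
$G$. Finally, $(h_lf)(x)=h_l(\mu_x^*f)$, so that the values $(h_lf)(x)$ are the
coordinates of the vector $\mu_x^*f\in R$. Hence for $a_1,\dots,a_q\in A$ the
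$n\times q$ matrix $(h_la_j)$ has the following property:
\begin{equation}\label{rank}
\text{$(h_la_j)$ has rank $q$ at $x$}\iff
\text{$a_1,\dots,a_q$ are independent in $A/I_x$}.
\tag{$*$}
\end{equation}

The next fact is classical (\cite[Ch.~III, \S3, 5.2]{DG},
\cite[Proposition~1.1]{Sk02}). We prove it by a variant of the usual Nakayama
argument, so that no freeness theorem has to be quoted.

\begin{lemma}\label{orbit}
The map $\mu_x^*$ induces a $G$-equivariant isomorphism of algebras
$A/I_x\cong k[G_x\backslash G]$.
\end{lemma}

\begin{proof}
Put $C=\mu_x^*(A)$, $B=k[G_x\backslash G]$ and $m=\dim k[G_x]$. Then
$C\subset B$, since $\mu_x$ is invariant under left translations by $G_x$.
Every nonempty fibre of $\mu_x$ over a point of $X$ is a coset $G_xg$ with
$g\in G(k)$. So $\dim R/\n R\le m$ for all maximal ideals $\n$ of $C$. As $C$
is a finite product of local rings, Nakayama's lemma gives $m$ generators
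$r_1,\dots,r_m$ of the $C$-module $R$.

View $k[G_x]\otimes R$ as a free $R$-module of rank $m$ through the second
factor. It is generated by $\lambda(R)$, because $(u,g)\mapsto(ug,g)$ is a
closed immersion $G_x\times G\to G\times G$. Since $\lambda$ is $B$-linear, the
$m$ elements $\lambda(r_i)$ already generate it, and so form a basis. It
follows, again by $B$-linearity, that the $r_i$ are linearly independent over
$B$. Thus $m\dim B\le\dim R\le m\dim C$, and $C=B$.
\end{proof}

\section{The quotient over the regular points.}

We no longer assume that $X$ is affine. As in \cite{Sk02}, set
\[
q(X)=\max_{x\in X}\,(G:G_x),\qquad \Xreg=\{x\in X\mid (G:G_x)=q(X)\}.
\]

\begin{theorem}[Skryabin]\label{main}
The set $\Xreg$ is open and $G$-invariant, and the following assertions hold.
\begin{itemize}
\item[\rm(1)] The morphism $\Xreg\to\pi(\Xreg)$ induced by $\pi$ is finite and
flat, of degree $q(X)$.
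\item[\rm(2)] If $x\in\Xreg$, there is a $G$-equivariant isomorphism of schemes
$\pi^{-1}(\pi(x))\cong G_x\backslash G$.
\item[\rm(3)] The map $W\mapsto Z=W\times_{X/G}X$ is a bijection from the
closed subschemes of $\pi(\Xreg)$ onto the $G$-invariant closed subschemes of
$\Xreg$, and $Z/G\cong W$.
\item[\rm(4)] If $Y$ is any scheme over $\pi(\Xreg)$, taken with the trivial
action of $G$, then $(Y\times_{X/G}X)/G\cong Y$.
\item[\rm(5)] The field $k(X)$ has degree $q(X)$ over $k(X)^G$.
\end{itemize}
\end{theorem}

The theorem will follow from a local statement.

\begin{proposition}\label{local}
Let $X=\Spec A$, and suppose that the elements $a_1=1,a_2,\dots,a_q$ of $A$
give a basis of $A/I_x$ for every $x\in X$. Then:
\begin{itemize}
\item[\rm(1)] $a_1,\dots,a_q$ is a basis of $A$ over $A^G$.
\item[\rm(2)] $I_x=(\m_x\cap A^G)A$ for every $x\in X$.
\item[\rm(3)] The maps $J\mapsto JA$ and $I\mapsto I\cap A^G$ are mutually
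inverse bijections between the ideals of $A^G$ and the $G$-invariant ideals
of $A$.
\item[\rm(4)] For every $A^G$-module $N$, with $G$ acting trivially on it, the
map $N\to(N\otimes_{A^G}A)^G$, $v\mapsto v\otimes1$, is bijective.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{rank} the map $A^n\to A^q$ defined by the matrix $(h_la_j)$ is
surjective modulo every maximal ideal, and hence surjective. So there are
$c_{il}\in A$ for which the operators
\[
D_if=\sum_l c_{il}\,(h_lf)\qquad\text{satisfy}\qquad D_ia_j=\delta_{ij}.
\]
By their form, the $D_i$ are $A^G$-linear and preserve every $G$-invariant
ideal.

Let $f\in A$ and $x\in X$, and write $f\equiv\sum t_ja_j\pmod{I_x}$ with
$t_j\in k$. Applying $D_i$ gives $D_if\equiv t_i\pmod{I_x}$. Since $I_x$ is an
ideal stable under $H$, it therefore contains
\[
f-\sum_i(D_if)\,a_i\qquad\text{and}\qquad h(D_if)-\eps(h)D_if\quad(h\in H).
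\]
These functions do not depend on $x$, and
$\bigcap_xI_x\subset\bigcap_x\m_x=0$ because $X$ is reduced. Hence they are
zero, that is,
\begin{equation}\label{expansion}
f=\sum_i(D_if)\,a_i,\qquad D_if\in A^G.
\tag{$**$}
\end{equation}

(1) The $a_j$ span $A$ over $A^G$ by \eqref{expansion}. They are independent
since $D_i(\sum b_ja_j)=b_i$ for $b_j\in A^G$.

(2) An invariant $b$ satisfies $\mu_x^*b=b(x)1$, so $I_x$ contains
$(\m_x\cap A^G)A$. Both ideals have codimension $q$, the second by (1).

(3) If $I$ is $G$-invariant and $f\in I$, then $D_if\in I\cap A^G$. So
$I=(I\cap A^G)A$ by \eqref{expansion}. Conversely, $JA=\bigoplus Ja_j$ is
$G$-invariant, and it meets $A^G=A^Ga_1$ in $J$.

(4) By (1), each $w\in N\otimes_{A^G}A$ is uniquely of the form
$\sum v_j\otimes a_j$. In particular, the map is injective. Let $H$, $A$ and
$D_1$ act on the second factor. Then $D_1w=v_1\otimes1$. If $w$ is invariant,
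we also have
\[
D_1w=\sum_l c_{1l}\,\eps(h_l)\,w=(D_11)\,w=w.
\]
Thus $w=v_1\otimes1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $q=q(X)$. Let $x\in\Xreg$, and let $\Spec A$ be a $G$-invariant affine open
neighbourhood of $x$. By Lemma~\ref{orbit} we can choose
$a_1=1,a_2,\dots,a_q\in A$ giving a basis of $A/I_x$. Let $U$ be the set of
those $y\in\Spec A$ for which the $a_j$ are independent in $A/I_y$. It is open
by \eqref{rank}, and stable under $G(k)$ because $I_{yg}=I_y$. For $y\in U$,
Lemma~\ref{orbit} and the maximality of $q$ show that $y\in\Xreg$ and that the
$\mu_y^*a_j$ form a basis of $k[G_y\backslash G]$. So $\Xreg$ is the union of
such sets $U$, and by (Q2) it is the preimage of the open set $\pi(\Xreg)$. In
particular, it is open and $G$-invariant.

The affine open sets $V$ contained in one of the sets $\pi(U)$ form a base of
the topology of $\pi(\Xreg)$. By (Q1) and Lemma~\ref{orbit},
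Proposition~\ref{local} applies to each nonempty $\pi^{-1}(V)$ and the
restrictions of the $a_j$. Its parts (1) and (2), with Lemma~\ref{orbit}, give
assertions (1) and (2). Assertion (4) is local on $Y$, so we may take
$Y=\Spec B$ lying over one $V$ and use part (4) with $N=B$. By part (3), an
invariant closed subscheme $Z$ is, over each $V$, the preimage of a unique
closed subscheme of $V$. By uniqueness these subschemes glue, which gives the
bijection in (3). The isomorphism $Z/G\cong W$ is assertion (4) for $Y=W$.

For (5), take a nonempty $V$, write now $A=k[\pi^{-1}(V)]$, and let $L$ be the
field of fractions of $A^G$. The localization $L\otimes_{A^G}A$ of $A$ is a
domain of dimension $q$ over $L$. It is therefore a field, namely $k(X)$. By
part (4) of the proposition its subfield of invariants is $L$.
\end{proof}

The same operators give the descent of modules in
\cite[Proposition~3.2(1),(2)]{Sk02}. An \emph{$(A,G)$-module} is an $A$-module
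$M$ with a $G$-module structure for which the action $A\otimes M\to M$ is
equivariant.

\begin{corollary}
Let $X=\Xreg=\Spec A$. Then $N\mapsto N\otimes_{A^G}A$ is an equivalence from
the category of $A^G$-modules onto the category of those $(A,G)$-modules $M$
for which $M=AM^G$. The latter category is closed under passage to
$(A,G)$-submodules.
\end{corollary}

\begin{proof}
In view of the adjunction with $M\mapsto M^G$, it suffices to check that
$N\to(N\otimes_{A^G}A)^G$ and $M^G\otimes_{A^G}A\to M$ are bijective, and that
$M'=A{M'}^G$ for each $(A,G)$-submodule $M'\subset M$. Invariants commute with
localization in $A^G$, so we may work under the hypotheses of
Proposition~\ref{local}. The first map is then bijective by part (4). Define
$D_i$ on $M$ by the same formula as on $A$. Then $D_i(fv)=(D_if)v$ for $f\in A$
and $v\in M^G$. As $M=AM^G$, we get from \eqref{expansion} that
$D_iM\subset M^G$ and $w=\sum a_iD_iw$ for all $w\in M$. Also
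$D_i(\sum a_jv_j)=v_i$ for $v_j\in M^G$, so the second map is bijective. The
last claim follows from $D_iM'\subset M'\cap M^G$.
\end{proof}

\begin{remark}
Irreducibility of $X$ was needed only for assertion (5) of the theorem. In
Proposition~\ref{local} reducedness entered only through the equality
$\bigcap_xI_x=0$. This says that $A$ has no nonzero $G$-invariant nil ideal,
which is the hypothesis used in \cite[Theorem~4.3]{Sk04}.
\end{remark}

\end{document}
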